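# Two short proofs of the Eliahou–Mazumdar bounds for iterated sumsets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eliahou and Mazumdar bounded $|(h-1)A|$ and $|(h+1)A|$ in terms of $|hA|$ by applying Macaulay's theorem on Hilbert functions to a graded algebra. We prove both forms of their theorem from scratch. The form with real binomial coefficients follows from one double count. The sharper integer form follows by induction from one recurrence. Neither proof uses commutative algebra, compression or a quoted shadow theorem.

## 1. Introduction

Write $hA=A+\dots+A$, with $h$ summands. For $k\ge1$, every integer $n\ge0$ has a unique *binomial representation*
$$n=\sum_{i=1}^k\binom{c_i}{i},\qquad c_k>\dots>c_1\ge0, \tag{1}$$
and one sets $n^{\langle k\rangle}=\sum_{i=1}^k\binom{c_i+1}{i+1}$. For real $x$, put $\binom xk=x(x-1)\cdots(x-k+1)/k!$.

**Theorem** (Eliahou–Mazumdar [7]). *Let $A$ be a nonempty finite subset of an abelian group, or of any commutative semigroup, and let $h\ge1$.*

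**(a)** *Write $|hA|=\binom xh$ with $x\ge h$ real. Then*
$$|(h+1)A|\le\binom{x+1}{h+1}\qquad\text{and, if } h\ge2,\qquad |(h-1)A|\ge\binom{x-1}{h-1}=\frac hx\,|hA|.$$

**(b)** $|(h+1)A|\le|hA|^{\langle h\rangle}$.

The lower bound in (a) equals $\theta(x,h)\,|hA|^{(h-1)/h}$, where $\theta(x,h)=\frac hx\binom xh^{1/h}$. For $x>h\ge2$ we have
$$\theta(x,h)^h=\prod_{i=0}^{h-1}\frac{h(x-i)}{x(h-i)}>1,$$
so (a) improves the Plünnecke estimate $|(h-1)A|\ge|hA|^{(h-1)/h}$. The statement above thus covers Theorems 4.3, 4.4, 4.9 and 4.12 of the arXiv version of [7].

### Known proofs

The proof in [7] constructs a graded algebra with Hilbert function $|hA|$. It then quotes Macaulay's theorem [12] for (b), and Eliahou's condensed version of that theorem [6] for (a). Hegde [10], treating $h=2$, replaces the algebra by lexicographically least representations, but still quotes the theorem of Macaulay and Clements–Lindström [4]. In both cases the difficulty lies in the quoted result. For semigroups, (b) is in fact equivalent to Macaulay's bound, by the sharpness theorem of [8].

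There are three main routes to Macaulay's bound.

* One compresses a family of monomials to a lexicographic segment, as in [4].
* One first proves Green's theorem on restriction to a generic hyperplane [9], [3, §4.2].
* One splits the monomials according to divisibility by a variable and applies a numerical inequality. This is the route of Ábrego, Fernández-Merchant and Llano [1], modelled on that of Eckhoff and Wegner [5] for sets.

The last is the most elementary proof I know. Its work lies in the numerical inequality. The arXiv version of [1] proves that inequality using three auxiliary lemmas, a second "extended" binomial representation, an exchange of digits between representations, and a case analysis. Mou's recent proof of an analogous inequality for the Kruskal–Katona function [13, Lemma 2.3] also proceeds by cases on binomial representations.

The real form of Macaulay's bound is deduced in [6] from the integer form and a further inequality [6, Theorem 5.9]. A version for shadows of multisets was proved earlier in [2], using a lemma of Clements.

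### What is new

The contribution is in the proofs.

1. **Part (a) is proved directly, without (b) and without binomial representations** (Section 3). We adapt Keevash's proof [11] of Lovász's form of the Kruskal–Katona theorem. His double count does not apply to ordinary links of monomials, because these do not record multiplicities. The new ingredient is a link with one extra variable, which does.

2. **For part (b), the digit manipulations of [1] are replaced by a short induction** (Lemma 4). It uses only monotonicity and a classical recurrence, which we also prove. The final splitting step is the one in [1].

Sections 3 and 4 are independent of each other. Both start from the following reduction.

## 2. From sums to monomials

For $k\ge0$, a **$k$-pair** $(D,F)$ consists of a finite set $D$ of monomials of degree $k$ and a finite set $F$ of monomials of degree $k+1$, such that
$$m/y\in D\quad\text{whenever $m\in F$ and $y$ is a variable dividing $m$.}$$
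In particular, if $D$ is empty then so is $F$.

The next lemma is standard. The idea goes back to Macaulay, and Nathanson and Ruzsa [14] used it for sumsets.

**Lemma 1.** *For each $k\ge1$ there is a $k$-pair $(D,F)$ with $|D|=|kA|$ and $|F|=|(k+1)A|$.*

*Proof.* Take a variable $X_a$ for each $a\in A$, and call $a_1+\dots+a_j$ the *sum* of the monomial $X_{a_1}\cdots X_{a_j}$. Order monomials lexicographically by their exponent vectors. For each $s\in jA$ choose the least monomial of degree $j$ with sum $s$, and let $M_j$ be the set of chosen monomials. Then $|M_j|=|jA|$.

Suppose $uX_a\in M_{k+1}$ but $u\notin M_k$. Some $u'<u$ has the same degree and sum as $u$. Then $u'X_a<uX_a$, and these also have the same degree and sum, a contradiction. So $(M_k,M_{k+1})$ is a $k$-pair. ∎

## 3. Proof of (a)

**Proposition 2.** *Let $(D,F)$ be a $k$-pair and let $x\ge k$ be real. If $|D|<\binom xk$, then*
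$$(k+1)|F|\le(x+1)|D|.$$

*Proof.* We induct on $k$. If $k=0$, then $D$ and $F$ are empty. Let $k\ge1$, and let $w$ be a new variable. For each old variable $v$ and for $S\in\{D,F\}$, define the link
$$S^v=\{\,w^{j-1}m/v^j \;:\; m\in S,\ j\ge1,\ v^j\mid m\,\}.$$
For example, $m=v^3y$ contributes $v^2y$, $vwy$ and $w^2y$. A member of $S^v$ determines $j$, through its exponent of $w$, and then determines $m$. So $|S^v|$ is the total number of occurrences of $v$ in the members of $S$, and
$$\sum_v|D^v|=k|D|,\qquad \sum_v|F^v|=(k+1)|F|. \tag{2}$$

Next, $(D^v,F^v)$ is a $(k-1)$-pair. Indeed, let a variable $y$ divide $u=w^{j-1}m/v^j\in F^v$.

* If $y\ne w$, then $v^j$ divides $m/y\in D$, so $u/y=w^{j-1}(m/y)/v^j\in D^v$.
* If $y=w$, then $j\ge2$, so $u/w=w^{j-2}(m/v)/v^{j-1}\in D^v$.

The members of $F^v$ with $j=1$ lie in $D$, and we have just seen that the others lie in $wD^v$. Hence
$$|F^v|\le|D|+|D^v|. \tag{3}$$

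We claim that every $v$ satisfies
$$k|F^v|\le(x+1)|D^v|. \tag{4}$$
If $|D^v|<\binom x{k-1}$, this is the induction hypothesis. Otherwise
$$k|D|<k\binom xk=(x-k+1)\binom x{k-1}\le(x-k+1)|D^v|,$$
and (4) follows from (3). Now sum (4) over $v$, use (2), and divide by $k$. ∎

*Proof of (a).* Let $|hA|=\binom xh$. For every real $z>x$ we have $|hA|<\binom zh$, so Lemma 1 and Proposition 2 give $|(h+1)A|\le\frac{z+1}{h+1}\binom xh$. Letting $z\to x$ proves the upper bound.

Suppose $h\ge2$ and $|(h-1)A|<\binom{x-1}{h-1}$. The same two results, with $k=h-1$ and with $x-1$ in place of $x$, give $|hA|\le\frac xh|(h-1)A|<\binom xh$. This is a contradiction. ∎

## 4. Proof of (b)

Write $f_k(n)=n^{\langle k\rangle}$, and call $(c_k,\dots,c_1)$ in (1) the *digits* of $n$. The sum in (1) counts the strictly decreasing $k$-tuples of nonnegative integers that lexicographically precede $(c_k,\dots,c_1)$, since $\binom{c_i}{i}$ of them first differ from it at the entry $c_i$. This proves that (1) exists and is unique, and that integers are ordered lexicographically by their digits.

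The digits of $f_k(n)$ are $(c_k+1,\dots,c_1+1,0)$, so $f_k$ is strictly increasing. The zero terms of (1) are those with $c_i=i-1$. They occupy the lowest positions and contribute zero to $f_k(n)$. In particular $f_k(0)=0$.

Set $f_0(0)=0$ and $f_0(n)=\infty$ for $n\ge1$. For $k\ge1$ define
$$p_k(n)=\min\{p\ge0: f_{k-1}(p)\ge n\}.$$
Then $p_k(0)=0$. For $n\ge1$ we have $1\le p_k(n)\le n$ and $p_1(n)=1$.

The following classical identity also underlies Green's proof.

**Lemma 3.** *For $k\ge1$ and $n\ge0$, we have $f_k(n)=n+f_k\bigl(n-p_k(n)\bigr)$.*

*Proof.* The case $n=0$ is trivial, and for $k=1$ the identity reads $\binom{n+1}2=n+\binom n2$. Let $k\ge2$ and $n\ge1$, and put $q=\sum_{i=2}^k\binom{c_i-1}{i-1}$. Then $f_{k-1}(q)=n-c_1$. Also $f_{k-1}(q+1)>n$, because its first $k-1$ digits come lexicographically after $(c_k,\dots,c_2)$.

So $p_k(n)=q$ if $c_1=0$, and $p_k(n)=q+1$ otherwise. In both cases $p_k(n)=\sum\binom{c_i-1}{i-1}$, where sums now run over the $i$ with $c_i\ge i$. Pascal's rule gives $n-p_k(n)=\sum\binom{c_i-1}{i}$, which is a binomial representation up to omitted zero terms. By Pascal's rule again,
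$$f_k\bigl(n-p_k(n)\bigr)=\sum\binom{c_i}{i+1}=f_k(n)-n.\qquad∎$$

Binomial coefficients play no further role.

**Lemma 4.** *Let $k\ge1$, and let $a,b,n\ge0$ be integers with $a+b\le n$. Then*
$$f_k(a)+\min\{n,\,f_{k-1}(b)\}\le f_k(n).$$

*Proof.* We induct on $k+n$. Increasing $a$, we may assume $a+b=n$. Put $p=p_k(n)$. The case $b=0$ is trivial. If $b\ge p$, then $a\le n-p$ and Lemma 3 gives the result.

So let $1\le b\le p-1$, which forces $k\ge2$. Put $\alpha=p_k(a)$ and $\beta=p_{k-1}(b)$. If $\alpha+\beta\le p-1$, the induction hypothesis for $(k-1,p-1)$ gives
$$n=a+b\le f_{k-1}(\alpha)+\min\{p-1,\,f_{k-2}(\beta)\}\le f_{k-1}(p-1)<n,$$
which is absurd. Thus $\alpha+\beta\ge p$, that is,
$$(a-\alpha)+(b-\beta)\le n-p.$$
Since $f_{k-1}$ is strictly increasing and integer valued, $f_{k-1}(t)-t$ is nondecreasing in $t$. Hence, by Lemma 3,
$$f_{k-1}(b-\beta)=f_{k-1}(b)-b\le f_{k-1}(p-1)-(p-1)\le n-p.$$
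By the last two displays, the induction hypothesis for $(k,n-p)$ gives
$$f_k(a-\alpha)+f_{k-1}(b-\beta)\le f_k(n-p).$$
Add $a+b=n$ and apply Lemma 3 to each of the three terms. The result is $f_k(a)+f_{k-1}(b)\le f_k(n)$. ∎

The intermediate step, that $\alpha+\beta\ge p$ when $b<p$, is exactly the inequality of [1, Theorem 1].

**Proposition 5.** *Every $k$-pair $(D,F)$ satisfies $|F|\le f_k(|D|)$.*

*Proof.* We induct on $k+|D|$. The claim is trivial if $D$ is empty or $k=0$. Otherwise choose a variable $v$ dividing some member of $D$. For $S\in\{D,F\}$ put
$$S_0=\{m\in S: v\nmid m\},\qquad S_1=\{m/v: m\in S,\ v\mid m\}.$$
Then $(D_0,F_0)$ is a $k$-pair with $|D_0|<|D|$, and $(D_1,F_1)$ is a $(k-1)$-pair. Moreover $F_1\subseteq D$ and $|D_0|+|D_1|=|D|$. By induction and Lemma 4,
$$|F|=|F_0|+|F_1|\le f_k(|D_0|)+\min\{|D|,\,f_{k-1}(|D_1|)\}\le f_k(|D|).\qquad∎$$

*Proof of (b).* Apply Proposition 5 to the $h$-pair of Lemma 1. ∎
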